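\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\M}{\overline{\mathcal M}}
\newcommand{\N}{\overline{\mathcal N}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\la}{\lambda}
\newcommand{\de}{\delta}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Def}{Def}

\begin{document}

\title[Moduli of nodal curves]{The Kodaira dimension of moduli spaces of curves with arbitrarily many nodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\N_{g,n}$ be the compactified moduli space of $n$-nodal curves of geometric genus $g$. For every $g\ge3$ we prove that $\N_{g,n}$ is of general type for all $n\ge n_0(g)$, with an explicit $n_0(g)\le 8$. This removes the upper bound on $n$ in a theorem of Schwarz and improves most of her lower bounds. Our bound is optimal for $g\le12$, and for $2\le g\le11$ we determine the Kodaira dimension for every $n$. In particular, the $32$-dimensional space $\N_{7,7}$ has Kodaira dimension $23$.
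\end{abstract}

\maketitle

\section{Introduction}

We work over $\C$. Group the marked points $p_1,\dots,p_{2n}$ of a curve into pairs $(x_i,y_i)=(p_i,p_{n+i})$, and let $G=(\mathbb Z_2)^n\rtimes S_n$ be the group preserving this grouping. The quotient $\N_{g,n}=\M_{g,2n}/G$ compactifies the moduli space of irreducible curves of geometric genus $g$ with $n\geq1$ nodes.

Schwarz \cite{S} proved that $\N_{g,n}$ is of general type for $g\ge24$. For $5\le g\le23$ she proved it in a bounded range $n_{\min}(g)\le n\le n_{\max}(g)$, where $n_{\max}(g)$ is about $\frac72(g-1)-3$, and she asked whether the upper bound is sharp. The quotient $\M_{g,m}/S_m$ does become uniruled for $m>g$. Our first theorem shows that nothing of the kind happens here.

\begin{theorem}\label{main}
For $g\ge3$, the space $\N_{g,n}$ is of general type for all $n\ge n_0(g)$, where $n_0(g)=1$ for $g\ge22$ and otherwise $n_0(g)$ is given by the following table. The last row recalls the lower bound of \cite{S}.
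\[\setlength{\arraycolsep}{3pt}
\begin{array}{c|ccccccccccccccccccc}
g&3&4&5&6&7&8&9&10&11&12&13&14&15&16&17&18&19&20&21\\ \hline
n_0&8&8&8&8&8&7&7&6&6&5&5&5&4&2&3&1&1&1&2\\ \hline
n_{\min}&-&-&9&9&8&8&8&6&6&6&6&5&6&5&5&5&4&4&2
\end{array}\]
\end{theorem}

The second theorem describes what happens below this bound.

\begin{theorem}\label{sharp}
For $3\le g\le12$, the space $\N_{g,n}$ is of general type if and only if $n\ge n_0(g)$. For $3\le g\le11$ and $n<n_0(g)$ it is uniruled, with exactly two exceptions:
\[\kappa(\N_{7,7})=23,\qquad \kappa(\N_{10,5})=0 .\]
In genus $2$ one has $\kappa(\N_{2,n})=-\infty,\,0,\,3$ for $n\le6$, $n=7$, $n\ge8$ respectively.
\end{theorem}

Our classification is not complete in higher genus. The spaces $\M_{13,4}$, $\M_{14,2}$ and $\M_{15,2}$ are uniruled (see \cite{AB}), so whether $\N_{g,n}$ is of general type is left undecided for eleven pairs $(g,n)$:
\begin{gather*}
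(13,3),\ (13,4),\ (14,2),\ (14,3),\ (14,4),\ (15,2),\\
(15,3),\ (16,1),\ (17,1),\ (17,2),\ (21,1).
\end{gather*}
The last would be settled by completing the virtual calculation on $\M_{21}$ in \cite{F2}. We also do not determine the exact value of $\kappa(\N_{12,4})$.

The corresponding problem for pointed curves was studied by Logan \cite{L}, Farkas \cite{F1}, Farkas and Verra \cite{FV1,FV3}, Kad{\i}k\"oyl\"u \cite{Ka}, Agostini and Barros \cite{AB}, and in genus $3$ by de Preter \cite{dP}. The entries for $g=19,20,22,23$ follow at once from Schwarz's fibration argument, because $\M_g$ is now known to be of general type in these cases \cite{F2,FJP1}. For $15\le g\le18$ we use two divisors from Farkas's recent preprint \cite{F2}. In this range the theorem shows in particular that $\M_{15,8}$, $\M_{16,4}$, $\M_{17,6}$ and $\M_{18,2}$ are of general type, which improves the bounds of \cite{F1,Ka}. In genus $2$ the cover with ordered pairs is birational to a Kuga variety, whose Kodaira dimension is computed in \cite{PSS}.

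Our main tool is to regard a pair $x_i+y_i$ as a secant line of the canonical curve. Invariants of configurations of lines give divisors which remain useful however large $n$ is. The underlying principle is that of the fibred power theorem of \cite{CHM}. The hardest case is $\N_{7,7}$. There the seven lines in $\PP^6$ have $22$ moduli, and we show that the pluricanonical forms depend on exactly one further parameter.

Section \ref{crit} gives a criterion for general type and treats the singularities in genus $2$ and $3$. Section \ref{div} collects the divisors. Theorem \ref{main} is proved in Sections \ref{standard} and \ref{special}, and Theorem \ref{sharp} in Sections \ref{below} and \ref{seven}.

\section{The canonical class of $\N_{g,n}$}\label{crit}

Let $U$ be the smooth stack of stable curves of genus $g$ with $2n$ smooth points, which may coincide. Outside a subset of codimension $2$, the stack $\M_{g,2n}$ maps properly and birationally onto $U$, contracting the boundary divisors $\Delta_{0,S}$ with $|S|\ge3$. So a line bundle on $U$ determines one on $\M_{g,2n}$ with the same sections, and we shall work on $U$. We write $A\ge B$ if $A-B$ is $\mathbb Q$-linearly equivalent to an effective divisor. Such inequalities can be averaged over $G$.

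The Hodge bundle $\mathbb E$ and the classes $\la$, $\de_i$ and $\de=\sum_{i\geq0}\de_i$ are pulled back from $\M_g$. The class $\de_{1,\emptyset}\le\de_1$ is that of unmarked elliptic tails. Let $\omega_j$ be the cotangent class at $p_j$, and let $D_{jk}$ be the diagonal $p_j=p_k$. Put
\[\eta_i=\omega_i+\omega_{n+i}-D_{i,n+i},\qquad \eta=\sum_i\eta_i,\qquad D=\sum_iD_{i,n+i},\]
and let $D'$ be the sum of the remaining diagonals. Thus $\eta_i$ is the determinant of the bundle with fibre $H^0(\omega_C|_{x_i+y_i})$. Finally put
\[K=13\la-2\de-\de_{1,\emptyset}+\eta .\]
By the formula in \cite[Section 3]{S}, the pull-back of $K_{\N_{g,n}}$ to $\M_{g,2n}$ is, for $g\ge4$,
\[K+\sum_{|S|\ge3}\bigl(|S|-2-a(S)\bigr)\de_{0,S},\]
where $a(S)$ is the number of pairs in $S$. The sum is effective and exceptional over $U$. For $g\ge4$, pluricanonical forms on the regular locus of $\N_{g,n}$ extend to any resolution (\cite[Theorem 3.1]{S}, following \cite[Theorem 1.1]{FV1}). Hence
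\begin{equation}\label{kod}
\kappa(\N_{g,n})=\kappa(U,K)\qquad(g\ge4).
\end{equation}

For integers $a_j\ge0$ with sum $g$, the determinant of $H^0(\omega_C)\to H^0(\omega_C|_{\sum a_jp_j})$ gives Logan's inequality \cite{L}
\begin{equation}\label{W}
\sum_j\binom{a_j+1}2\omega_j-\sum_{j<k}a_ja_kD_{jk}\ \ge\ \la .
\end{equation}
This determinant does not vanish identically over any irreducible curve.

\begin{proposition}\label{criterion}
For $g\ge3$, each $\eta_i$ is effective and $\eta$ is big. For $g\ge4$, the space $\N_{g,n}$ is of general type if and only if $K\ge\epsilon\la$ for some $\epsilon>0$. In that case $\N_{g,n+1}$ is of general type as well.
\end{proposition}

\begin{proof}
Put the weights $\lceil g/2\rceil,\lfloor g/2\rfloor$ on the $i$-th pair and symmetrize \eqref{W}. This gives $\eta_i\ge c\la$ with $c>0$. On a general fibre over $\M_g$, the class $\eta$ is the pull-back of the canonical class of $(\Sym^2C)^n$, which is big. Since $\la$ is big on $\M_g$, the class $\eta+N\la$ is big for large $N$. Hence $\eta$ is big.

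We also have $K\ge\eta-N\la$ for large $N$. So $K\ge\epsilon\la$ implies that $K$ is big, and the converse is clear. Finally, the class $K$ for $n+1$ pairs exceeds the pull-back of the class for $n$ pairs by at least $\eta_{n+1}\ge0$.
\end{proof}

For $g\le3$ we replace \eqref{kod} by a valuative form of the Reid--Tai argument \cite{T}. Let $v$ be a divisorial valuation of $\C(\N_{g,n})$ with value group $\mathbb Z$. For a rational differential form $\theta$, let $\ord_v\theta$ be its order as a form with logarithmic poles along the divisor of $v$. This order is unchanged by finite field extensions, if $v$ is extended without rescaling. An $m$-canonical form is regular at $v$ exactly when its order is at least $m$.

Call $v$ \emph{vertical} if it is nontrivial on $\C(\M_g)$. It then restricts to a positive integral multiple of a divisorial valuation $w$. Let $C$ be the curve at a general point of the centre of $w$. A regular top form $\alpha$ on $\Def(C)$ satisfies $\ord_v\alpha\ge\ord_w\alpha>0$. The dualizing sheaf is locally generated by $dz$ or $dz/z$, so wedging with local sections of the $\omega_j$ does not lower $\ord_v$.

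\begin{proposition}\label{three}
If $\eta-5\la$ is big, then $\N_{3,n}$ is of general type.
\end{proposition}

\begin{proof}
Let $H=9\la-\de_0-3\de_1$ be the hyperelliptic divisor, and let $\chi$ be a section of $9\la$ with divisor $H+\de_0+3\de_1$. The determinant $\tau$ of $\Sym^2\mathbb E\to\Omega^1(\log\de)$ has divisor $H+2\de_1$. So $\alpha=\chi\tau$ embeds $-5\la$ in the canonical bundle of the stack $\M_3$. A $G$-invariant section of $m(\eta-5\la)$, with $m$ even, thus defines a rational $m$-canonical form on $\N_{3,n}$. We show that it is regular at every $v$.

For non-vertical $v$ this holds because $\Sym^n(\Sym^2C)$ has a crepant resolution. For vertical $v$ it suffices to prove $\ord_w\alpha\ge1$. Suppose that this fails.

Let $\sigma\in\mathrm{Aut}(C)$ generate the inertia group of $w$, normalized so that an eigenform with eigenvalue $e^{2\pi ia}$ has order $\equiv a$ modulo $\mathbb Z$. Then $\sigma\ne1$, since otherwise $\ord_w\alpha$ is a positive integer. Let $e^{2\pi ia_k}$ be the eigenvalues of $\sigma$ on $H^0(\omega_C)$. Then
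\[\sum_{k\le l}\{a_k+a_l\}\le\ord_w\tau<1,\]
and the first inequality is an equality because both sides agree modulo $\mathbb Z$.

Write $a_k=c_k+\epsilon_k/2$ with $0\le c_k<\frac12$ and $\epsilon_k\in\{0,1\}$. The inequality forces all $\epsilon_k$ to agree, and $\ord_w\tau=4\sum c_k$. The representation $H^0(\omega_C)\oplus\overline{H^0(\omega_C)}$ has rational character, so $\sum c_k<\frac14$ leaves only $(c_k)=(0,0,0)$ or $(0,0,\frac16)$. Hence $\ord_w\tau\in\{0,\frac23\}$ and $\ord_w\chi\in\frac12\mathbb Z$.

If $C\in H\cup\Delta_1$, both orders are positive, so $\ord_w\alpha\ge\frac76$. Otherwise $C$ is a nodal plane quartic and $\sigma$ is a homology of order $6$. An invariant quartic then consists of the axis and of lines through the centre, so it is not nodal. Both cases are contradictory.
\end{proof}

\begin{proposition}\label{two}
One has $\kappa(\N_{2,n})=-\infty,0,3$ for $n\le6$, $n=7$, $n\ge8$ respectively.
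\end{proposition}

\begin{proof}
The stack $\M_2$ has canonical class $-7\la+2\de_1$. So a local basis $\theta,\theta'$ of $\mathbb E$ determines a top form $\alpha$ vanishing only on $\Delta_1$. Put
\[\beta=\sum_i\bigl(\theta(x_i)\wedge\theta'(y_i)-\theta'(x_i)\wedge\theta(y_i)\bigr).\]
As $\Sym^2C$ is birational to an abelian surface, every $m$-canonical form on a resolution of $\N_{2,n}$ is $F(\alpha\wedge\beta^n)^m$, where $F$ is a section of $m(n-7)\la$ on $\M_2\setminus\Delta_1$. This open set is the complement of a point in the GIT quotient of binary sextics, on which $\la$ is ample. The upper bounds follow.

Conversely, let $n\ge7$ and let $F$ be regular on $\M_2$. The form $\alpha\wedge\beta^7$ is $G$-invariant and independent of the basis. Its order at a vertical $v$ is therefore a positive integer, whence $\ord_v(\alpha\wedge\beta^n)\ge1$. At non-vertical $v$, regularity holds because invariant top forms extend to resolutions of finite quotients. So every such $F$ gives a regular pluricanonical form, and $\la$ is big on $\M_2$.
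\end{proof}

\section{Effective divisors}\label{div}

We use the inequality
\begin{equation}\label{slope}
s_g\la\ge\de+3\de_1\quad\text{on }\M_g .
\end{equation}
For $g\ge5$ with $g+1$ composite it holds with $s_g=6+\frac{12}{g+1}$, by the Brill--Noether class $(g+3)\la-\frac{g+1}6\de_0-\sum i(g-i)\de_i$ of \cite{EH}. There are also effective divisors of slope at most
\[s_{12}=\tfrac{4415}{642},\qquad s_{13}=6+\tfrac{10}{13},\qquad s_{16}=\tfrac{275}{42},\qquad s_{19}=\tfrac{845}{132},\]
by \cite{FV2}, \cite{FJP2} and \cite[Theorems 5 and 2]{F2}. These give \eqref{slope} too, because a divisor $a\la-\sum b_i\de_i$ without boundary components has $b_1\ge12b_0-a$ and $b_i\ge(6i+18)b_0-(i+1)a$ for $2\le i\le9$, see \cite{FP}.

The Pl\"ucker coordinates of the secant line $\langle x_i,y_i\rangle$ are given by the evaluation map $\bigwedge^2\mathbb E\to\OO(\eta_i)$. So an $SL_g$-invariant of $n$ lines, of multidegree $(m_i)$, defines a section of $\sum m_i\eta_i-\frac2g(\sum m_i)\la$.

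\begin{lemma}\label{lines}
If $g$ is even and $2n\ge g$, or if $g$ is odd and $2n\ge g+3$, then $\eta\ge\frac{2n}g\la$.
\end{lemma}

\begin{proof}
By averaging, it suffices to find one invariant which is nonzero on some secant lines. Take $g$ general points of $C$ as a basis $e_1,\dots,e_g$. For even $g$, use the determinant of the lines $e_1e_2,\dots,e_{g-1}e_g$. For odd $g$, give the lines $e_1e_2,e_2e_3,e_3e_1$ weight $1$ and the lines $e_4e_5,\dots,e_{g-1}e_g$ weight $2$. The moment map vanishes at this configuration, so it is semistable by the Kempf--Ness theorem.
\end{proof}

As in \cite{S}, we also pull divisors back under gluing maps. We glue only one or two pairs at a time.

\begin{lemma}\label{glue}
Whenever $s_{g+1}$ is defined above,
\begin{equation}\label{one}
s_{g+1}\la-\de-3\de_{1,\emptyset}+\tfrac1n(\eta-D)\ge0 .
\end{equation}
For $(g,n)=(17,2)$ one has $s_{19}\la-\de_0+\eta+D'\ge0$.
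\end{lemma}

\begin{proof}
The image of the gluing map $\M_{g,2}\to\M_{g+1}$ is $\Delta_0$, which is not contained in the divisor \eqref{slope}. Under this map $\de$ pulls back to $\de+D-\psi_1-\psi_2=\de-\eta-2D$, and $\de_1$ pulls back to $\de_{1,\emptyset}+D$. This proves \eqref{one} for $n=1$, and averaging gives it for all $n$.

In particular $s_{19}\la-\de_0+\eta\ge0$ on $\M_{18,2}$. We may choose a representative not containing $\Delta_0$. Indeed, if a representative contains it with multiplicity $c$, remove $c\Delta_0$, add $c(s_{19}\la+\eta)$ represented by means of \eqref{W}, and divide by $1+c$. Testing on a pencil of plane cubic tails shows that this representative contains $\de_{1,\emptyset}$ at least $12-s_{19}>3$ times. Remove $3\de_{1,\emptyset}$ and pull back to $\M_{17,4}$. On $U$ this gives $s_{19}\la-\de_0+\sum\psi_j-3D-D'\ge0$, where $\sum\psi_j=\eta+3D+2D'$.
\end{proof}

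The next divisor is due to Farkas and Verra \cite{FV3}; see also \cite{Ka}. We include the calculation in order to control the boundary.

\begin{lemma}\label{twelve}
For $(g,n)=(12,5)$ one has $9\eta\ge\de$.
\end{lemma}

\begin{proof}
Let $\Gamma=\sum p_j$. For $k=1,2$, let $F_k$ be the kernel on $U$ of the evaluation map $H^0(\omega_C^k)\to H^0(\omega_C^k|_\Gamma)$, and let $E_k$ be the divisor of its cokernel. In codimension one some differential is nonzero at all $p_j$, and multiplication by it shows $E_2\le E_1$. We have
\begin{align*}
c_1(F_1)&=\la-\textstyle\sum\omega_j+D+D'+E_1,\\
c_1(F_2)&=13\la-\de-2\textstyle\sum\omega_j+D+D'+E_2.
\end{align*}
By the base point free pencil trick, $(F_1\otimes\mathbb E)/\bigwedge^2F_1\to F_2$ is generically an isomorphism of sheaves of rank $23$. Hence $c_1(F_2)\ge11c_1(F_1)+2\la$, and so $9\sum\omega_j-10(D+D')\ge\de$.
\end{proof}

\section{Proof of Theorem \ref{main}: Standard cases}\label{standard}

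For $g=3$ and $n\ge8$, Lemma \ref{lines} gives $\eta\ge\frac{16}3\la$. So $\eta-5\la\geq\frac1{16}\eta$ is big, and Proposition \ref{three} applies.

For $g\ge4$ it suffices, by Proposition \ref{criterion}, to treat $n=n_0(g)$. For $g=10,11,14,21$ this value is covered by \cite[Theorem 1.1]{S}. For $g=19,20$ and $g\ge22$, the class $K_{\M_g}$ is big \cite{F2,FJP1,EH}, and $K\ge K_{\M_g}$.

In general, if $\eta\ge c\la$, then \eqref{slope} gives $K\ge(c+13-2s_g)\la$. This settles the following cases.
\[\renewcommand{\arraystretch}{1.3}
\begin{array}{c|cccccc}
(g,n)&(5,8)&(7,8)&(8,7)&(9,7)&(13,5)&(16,2)\\ \hline
2s_g-13&3&2&\frac53&\frac75&\frac7{13}&\frac2{21}\\
c&\frac{16}5&\frac{16}7&\frac74&\frac{14}9&\frac58&\frac1{10}
\end{array}\]
The first four values of $c$ come from Lemma \ref{lines}. The last two come from averaging \eqref{W}, with weights $(2,2),(2,1),(1,1),(1,1),(1,1)$ and $(4,4),(4,4)$ on the pairs.

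\section{Proof of Theorem \ref{main}: Special cases}\label{special}

By \eqref{one} we have
\begin{equation}\label{Kglue}
K\ge(13-2s_{g+1})\la+\bigl(1-\tfrac2n\bigr)\eta+\tfrac2nD .
\end{equation}

\subsection*{$\N_{4,8}$ and $\N_{6,8}$}
In both cases \eqref{Kglue} and Lemma \ref{lines} give $K\ge\frac14D$, so $5K\ge K+D$. The class $K+D$ is the canonical class of $\M_{g,16}$, which is big by \cite[Theorem 1.10]{F1}.

\subsection*{$\N_{12,5}$}
Lemma \ref{twelve} gives $K\ge13\la-\frac{17}9\de-\de_1\ge(13-\frac{17}9s_{12})\la=\frac{59}{5778}\la$.

\subsection*{$\N_{15,4}$}
The weights $(2,2),(2,2),(2,2),(2,1)$ give $\eta\ge\frac4{11}\la$. By \eqref{Kglue}, $K\ge(\frac2{11}-\frac2{21})\la$.

\subsection*{$\N_{17,3}$}
The following three classes are effective:
\begin{gather*}
A=s_{19}\la-\de_0+\tfrac23\eta+\tfrac13D',\qquad W=\tfrac{11}2\eta-8D'-\la,\\
B=\tfrac{20}3\la-\de_0-\tfrac{16}3\textstyle\sum_{i\ge1}\de_i .
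\end{gather*}
They come from Lemma \ref{glue}, from \eqref{W} with weights $(3,3),(3,3),(3,2)$, and from the Brill--Noether divisor. One finds $43K\ge48A+2W+38B+\frac{13}{33}\la$.

\subsection*{$\N_{18,1}$}
Here we need a slope bound on $\M_{18}$. We obtain it from genus $19$ by the Hodge index theorem. Write $\kappa_1=12\la-\de$.

\begin{lemma}\label{hodge}
Let $L$ be a class on $\M_{18}$ such that $L+a(\omega_1+\omega_2)-bD\ge0$ on $\M_{18,2}$. Then $34^2L+(\frac{136}3a-b)\kappa_1$ is pseudo-effective.
\end{lemma}

\begin{proof}
By \cite{BDPP} it suffices to compute the degree on a general member $B$ of a covering family of curves. After a finite cover we have a family $\mathcal C\to B$, with fibre class $F$ and $k=\omega^2\ge0$. The class $u=\omega-\frac k{68}F$ has $u^2=0$. Let $u_1,u_2$ be its pull-backs to $\mathcal C\times_B\mathcal C$.

On a general fibre $C\times C$, let $\Gamma$ be the closure of the curve of pairs of distinct points in a divisor of a $\mathfrak g^1_{10}$. It is irreducible with positive square, hence nef. It has degree $9$ over each factor and meets the diagonal in $54$ points. For a divisor $Z$ on $\mathcal C\times_B\mathcal C$ put
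\[\ell(Z)=u_1u_2Z+\tfrac k{54}\,(Z|_{C\times C}\cdot\Gamma).\]
Then $\ell(F)=34^2$, $\ell(\omega_i)=\frac{68}3k$ and $\ell(D)=k$. So we must show $\ell\ge0$ on the restriction of each prime divisor of $\M_{18,2}$.

This is clear for vertical components. On a component dominating both copies of $\mathcal C$, the classes $u_1,u_2$ have square zero and positive fibre degree. So $u_1u_2\ge0$ by the Hodge index theorem.

There remains the preimage of a reduced multisection $W\subset\mathcal C$ coming from a prime divisor of $\M_{18,1}$. Its degree $d$ is a multiple of $34$, by \cite{AC}. On the minimal resolution of $\mathcal C$, the Hodge index theorem gives $W^2\le\frac d{17}uW$, and adjunction gives $W^2+\omega W\ge0$. Hence $(\frac d{17}+1)uW\ge-\frac{kd}{68}$, and therefore $uW\ge-\frac{kd}{204}$. So $\ell=34\,uW+\frac{kd}6\ge0$.
\end{proof}

Farkas's divisor $845\la-132\de_0-\sum b_i\de_i$ on $\M_{19}$ has $b_1\ge739$ and all $b_i\ge132$. Pulling it back gives
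\[845\la-132\de+132(\omega_1+\omega_2)-475D\ge0 .\]
By Lemma \ref{hodge}, $1042928\la-158101\de$ is pseudo-effective on $\M_{18}$. Since
\[\frac{1042928}{158101}<\frac{871}{132}=13-s_{19},\]
we get $(13-s_{19})\la-\de\ge\epsilon\la$ for some $\epsilon>0$. Adding \eqref{one} gives $K\ge\epsilon\la$. This completes the proof of Theorem \ref{main}.

\section{Proof of Theorem \ref{sharp}: All cases but one}\label{below}

Genus $2$ is Proposition \ref{two}. The space $\M_{g,m}$ is uniruled for $m\le14$ if $g=3,4,6$, for $m\le12$ if $g=7,8$, for $m\le9$ if $g=10$, and for $m\le10$ if $g=11$; see \cite{L,FV1}. By \cite{AB}, $\M_{12,m}$ is uniruled for $m\le7$ and is not of general type for $m=8$. The space $\N_{10,5}$ lies between $\M_{10,10}$ and $\M_{10,10}/S_{10}$, which both have Kodaira dimension $0$ \cite{BM,FV1}. Apart from $\N_{7,7}$, this leaves genus $5$ and genus $9$.

\begin{proposition}
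$\N_{5,n}$ is unirational for $n\le7$.
\end{proposition}

\begin{proof}
Let $L_1,\dots,L_7\subset\C^5$ be planes whose lines in $\PP^4$ lie on no quadric. The kernel $R$ of $\bigoplus\Sym^2L_i\to\Sym^2\C^5$ has dimension $6$. The pairs $(L,\Pi)$ with $\Pi\in\Gr(2,R)$ form a rational variety.

A general canonical curve with $14$ general points gives such a pair. Indeed, no quadric contains the secant variety, so none contains seven general secants. The points impose $12$ conditions on quadrics, and any $12$ of them are independent. So the relations among their squares form a plane $\Pi\subset R$ which projects isomorphically onto each $\langle x_i^2,y_i^2\rangle$.

Conversely, for nearby $(L,\Pi)$ the projections of $\Pi$ determine two points on each line. These $14$ points lie on a net of quadrics, which cuts out a smooth curve of genus $5$. This gives a dominant rational map to $\N_{5,n}$ for each $n\le7$.
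\end{proof}

\begin{proposition}
$\N_{9,n}$ is uniruled for $n\le6$.
\end{proposition}

\begin{proof}
Let $\Sigma\subset V=\C^{14}$ be the $7$-dimensional cone over the Lagrangian Grassmannian $LG(3,6)$. Its canonical sheaf has an $Sp_6$-invariant generator of weight $4$ under scaling. By Mukai \cite{M2}, a general curve of genus $9$ is the transversal section of $LG(3,6)$ by some $\Lambda\in\Gr(9,V)$.

The tuples $(v_1,\dots,v_{12})$ of nonzero vectors of $\Sigma$ which span a transversal $\Lambda$ form a smooth variety of dimension $69$. Taking the space of linear relations maps it to $\Gr(3,12)$. This map is dominant, because a canonical curve passes through $12$ general points of $\PP^8$ \cite{St,LV}. Let $W\subset\Sigma^{12}$ be the closure of a component of a general fibre. It has dimension $42$, and at its generic point it is cut out transversally by $42$ linear equations.

Take the iterated residue of the generator of $\omega_{\Sigma^{12}}$, normalizing at each step. This gives an invariant rational top form of weight $48-42=6$ on the normalization $W^\nu$. It has no zeros in codimension one, since the different is effective \cite[Proposition 4.5]{Ko}.

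Put $\hat Y=W^\nu/\!\!/Sp_6$. We claim that the closed orbits in $W$ with infinite stabilizer depend on at most $19$ parameters. Such an orbit contains a tuple fixed by a one-parameter subgroup. The weights of $V$ are $\pm e_i$ and $\pm e_1\pm e_2\pm e_3$, so up to conjugacy the maximal fixed spaces are those of $(1,0,0)$ and $(1,1,0)$. The first meets $\Sigma$ only in $0$. The second is $\Sym^2\C^2\otimes\C^2$, and it meets $\Sigma$ in the threefold $\Sigma_0=\{l^2\otimes q\}$.

In a nonzero closed orbit, neither all $l_j$ nor all $q_j$ are proportional. So the span of $v_1,\dots,v_9$ is not contained in $\Sigma_0$. Each of the three general relations expressing $v_{10},v_{11},v_{12}$ therefore imposes at least one condition, which leaves $27-3$ parameters. The $SL_2\times SL_2$-orbits of these tuples have dimension at least $5$. This proves the claim.

These tuples have rank at most $6$. The discriminant of linear sections vanishes on them, but not at a general point of $W$. So a general point is stable and $\dim\hat Y=21$. The non-stable locus thus has codimension at least $2$ in $\hat Y$.

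Contracting our form with a basis of $\mathfrak{sp}_6$ gives a top form $\Omega$ on $\hat Y$, of weight $6$ and without zeros in codimension one. Let $E$ be the Euler field and let $h\neq0$ be a regular function of weight $m>0$. Then $(\iota_E\Omega)^m/h^6$ is a pluricanonical form on $Y=\mathrm{Proj}\,\OO(\hat Y)$ with poles but no zeros. By \cite{MM}, $Y$ is uniruled.

The quotient $\Gr(9,V)/Sp_6$ has dimension $24$, and a general space of relations determines the $v_j$ from the points up to a common scalar. So the varieties $Y$ map generically finitely to $\M_{9,12}$, and they cover it. The rational curves so obtained are not contracted in $\M_9$. Hence their images cover $\N_{9,n}$ for every $n\le6$.
\end{proof}

\section{Proof of Theorem \ref{sharp}: The space $\N_{7,7}$}\label{seven}

Let $(g,n)=(7,7)$ and $\Theta=\eta-2\la$. Let $T\subset U$ be the irreducible divisor of tetragonal curves. Its class is a positive multiple of $15\la-2\de_0-9\de_1-15\de_2-18\de_3$, so for some $c>0$
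\begin{equation}\label{K7}
K\ge\Theta+cT+6(\de_1+\de_2+\de_3).
\end{equation}

Let $\Bbbk$ be the field of $PGL_7$-invariant rational functions of seven lines $L_1,\dots,L_7\subset\PP^6$. We also write $L_i$ for the corresponding planes in $\C^7$. Seven general lines have trivial stabilizer, since the hyperplanes spanned by triples of them mark at least three points on each line. So $\Bbbk$ has transcendence degree $70-48=22$. Its elements are ratios of invariants of multidegree $(m,\dots,m)$, and these invariants define sections of $m\Theta$.

Let $A=\C^2$ and $B=\C^4$, and let $\mathsf S=\PP(A)\times\PP(B)\subset\PP^7$ be the Segre variety. A line meets $\mathsf S$ in length at least $2$ exactly when it lies in $A\otimes B'$ for some plane $B'\subset B$. We call such lines secants. A smooth hyperplane section $X=\mathsf S\cap\PP(\Lambda)$ is the blow-up of $\PP(B)$ along a line, and $h^0(\OO_X(1,2))=16$. The general tetragonal canonical curve is the base locus of a pencil in $|\OO_X(1,2)|$, see \cite{Sc}. Fourteen general points of $X$ lie on exactly one such curve.

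\begin{lemma}\label{dom}
Seven general secants of $X$ are seven general lines of $\PP^6$. In particular, $\Bbbk$ embeds in the function fields of $T$ and of $U$.
\end{lemma}

\begin{proof}
Let $Z_i=L_i\cap X$ and $L_i\subset A\otimes B_i$. Vary the embedding $\Lambda\to A\otimes B$ and keep the $L_i\subset\Lambda$ fixed. The seven secant conditions have independent differentials if
\[H^0(\OO_X(2,1))\otimes B\longrightarrow\bigoplus_iH^0(\OO_{Z_i}(2,1))\otimes B/B_i\]
is onto, so it suffices to verify this in one example.

Take for $B_1,\dots,B_6$ the edges of a general tetrahedron, with general $Z_i$ over them. The map to the first six summands splits into four maps, one for each face. On a face, $\OO_X(2,1)$ induces the system of cubics with a given double point. We evaluate it at six general points, two on each side of a triangle, and these conditions are independent. Each of the four kernels has dimension $4$, so it maps onto $H^0(\OO_{Z_7})$ for general $Z_7$.
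\end{proof}

\subsection*{The upper bound}
Fix general $L_1,\dots,L_7\subset\C^7$. Let $\mathcal W$ be the set of linear maps $M:\C^7\to A\otimes B$ sending each $L_i$ into some $A\otimes B_i$ with $\dim B_i=2$. Call $M$ \emph{good} if the following hold.
\begin{itemize}
\item $M$ is injective, $X=\mathsf S\cap\PP^6$ is smooth, and no $L_i$ lies on $X$.
\item The members of $|\OO_X(1,2)|$ containing all $Z_i=L_i\cap X$ form a pencil.
\item The base locus of this pencil is a nodal curve, smooth along the $Z_i$.
\end{itemize}
By Lemma \ref{dom} the good maps form a nonempty open set of pure dimension $28$. Let $\mathcal Q$ be the projective GIT quotient of $\PP(\mathcal W)$ by $SL(A)\times SL(B)$.

\begin{lemma}\label{codim}
Good maps are stable and form a $9$-dimensional open subset of $\mathcal Q$. Its complement has dimension at most $7$.
\end{lemma}

\begin{proof}
Put $\Lambda=\mathrm{im}\,M$ and $r=\dim\Lambda$. By King's criterion \cite{Ki}, $M$ is stable if and only if $\Lambda$ lies in no $A\otimes B''$ with $B''\ne B$, and the map
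\[\varphi:\Lambda\otimes\OO(-1)\to B\otimes\OO\quad\text{on }\PP(A^\vee)\]
has rank at least $3$ everywhere. Good maps satisfy this.

A strictly polystable map is a direct sum of two surjections $\C^7\to\C^2$. Each $L_i$ imposes at least two conditions on the pair of kernels. So these maps give at most $20-14=6$ dimensions in $\mathcal Q$. It remains to show that the stable maps which are not good depend on at most $26$ parameters.

Suppose that the secants in $\PP(\Lambda)$ form a family of dimension $\sigma$, and put $e=\max(1,\sigma+4-r)$. The admissible restrictions $L_i\to\Lambda$, including those of rank at most $1$, depend on $r+e$ parameters. Since the $L_i$ are general, a $d$-dimensional family of such $\Lambda$ contributes at most $d+7e$ dimensions to $\mathcal W$.

The fibres of $\mathsf S\cap\PP(\Lambda)\to\PP(A)$ are the projectivized kernels of $\varphi$. By stability, the tangent spaces of $\mathsf S\cap\PP(\Lambda)$ have dimension at most $r-3$.

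\emph{Case 1: $\varphi$ has generic rank $4$.} Then $\mathsf S\cap\PP(\Lambda)$ has dimension $r-4$, so $\sigma\le2r-8$ and $e\le\max(1,r-4)$. We get $d+7e\le16+7$ for $r\le5$ and $d+7e\le12+14$ for $r=6$. For $r=7$ with $X$ singular we get $4+21$.

\emph{Case 2: $\varphi$ has constant rank $3$.} Then $\sigma\le2r-6$ and $e\le r-2$. The image of $\varphi$ is $\mathcal K\cong\OO^{3-k}\oplus\OO(-1)^k$ with $k\ge1$. It depends on $4k+3$ parameters, and $\Lambda\subset H^0(\mathcal K(1))=\C^{6-k}$. For $r=3$ we get at most $15+7$, and for $r=4$ at most $11+14$. For $r=5$ we have $d=7$, and $\mathsf S\cap\PP(\Lambda)$ is a quadric surface in a hyperplane. The preimage of this hyperplane contains at most three $L_i$, and $M$ has rank at most $1$ on the others. This gives at most $7+3\cdot3+4$.

\emph{Case 3: $r=7$ and $X$ is smooth.} We must show that goodness fails only in codimension $2$ among $7$-tuples of disjoint secants. Lines on $X$ have codimension $3$ among secants. Each divisor on which one $Z_i$ is non-reduced contains good tuples, as one sees by choosing the $Z_i$ on a smooth curve. So we may consider $14$ distinct points. They always lie in the base locus of some pencil.

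Consider pencils with fixed part $E\neq0$ and moving part $E'$. The decompositions of $\OO_X(1,2)$ all have $h^0(E)+h^0(E')\le12$. If $j$ of the points lie on $E$, the codimension in $X^{14}$ is at least
\[\max\bigl(j+1-h^0(E),\ 2(16-j-h^0(E'))\bigr)\ge2 .\]
The pencils without fixed part, together with $14$ base points, form a $42$-dimensional variety birational to $X^{14}$. On it, a non-nodal base curve or a marked node occurs only in codimension $2$, because $\OO_X(1,2)$ is very ample. Finally, the pencil is unique outside codimension $2$ in $X^{14}$, by birationality.
\end{proof}

By Lemma \ref{codim}, two general points of a component of the good locus in $\mathcal Q$ lie on a complete irreducible curve of good points. A finite cover $R$ of such a curve maps to $T\subset U$.

\begin{lemma}\label{deg}
One has $R\cdot T=R\cdot K=0$.
\end{lemma}

\begin{proof}
After a further finite cover, $A$ and $B$ are vector bundles on $R$ with $\deg A=0$, and $\OO^7$ is a subbundle of $A\otimes B$. Put $h=c_1(B)$. Let $a,b$ be the hyperplane classes on $\PP(A)\times_R\PP(B)$. Then $a^2=0$, $ab^4=-h$, and $X$ has class $a+b+2h$.

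The direct images of $\OO_{Z_i}(1,1)$ and $\OO_{Z_i}(1,0)$ are $L_i^\vee$ and $A^\vee$, the latter because $L_i\not\subset X$. Both have degree $0$, hence so does the direct image of $\OO_{Z_i}(1,2)$. The direct image of $\OO_X(1,2)$ has degree $-10h+9h=-h$. So the rank $2$ bundle of the pencil has degree $-h$. The family of curves therefore has class
\[(a+b+2h)\bigl((a+2b)^2+h(a+2b)\bigr),\]
and adjunction gives $\omega=a+b+2h$. It follows that
\[\la=14h,\qquad\eta_i=4h,\qquad\omega^2=63h,\qquad\de=12\la-\omega^2=105h .\]
The curves are canonically embedded, so they have no separating nodes. Hence $15\la-2\de_0$ and $K$ have degree $0$.
\end{proof}

Let $\mathbb K$ be the field of ratios of $G$-invariant sections of multiples of $K$. Suppose that two such sections of $mK$ vanish to the same order $k$ along $T$. They define sections of $mK-kT$ which are nonzero on $T$. By Lemma \ref{deg} their ratio is constant on the general curve $R$. So its restriction to $T$ is algebraic over $\Bbbk$.

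The valuation of $T$ therefore induces on $\mathbb K$ a valuation whose residue field has transcendence degree at most $22$. This valuation is trivial or divisorial, so $\kappa(\N_{7,7})\le23$.

\subsection*{The lower bound}
We construct one more function. Let $A'=\C^2$. Write the vector and half-spin representations of $Spin_{10}$ as
\[V=\textstyle\bigwedge^2B\oplus(A\otimes A'),\qquad S=(A\otimes B)\oplus(A'\otimes B^\vee).\]
A spinor is a pair $(M,N)$ with $M=(M_1,M_2)\in B^2$ and $N=(N_1,N_2)\in(B^\vee)^2$. With a suitable identification $\bigwedge^2B^\vee\cong\bigwedge^2B$, the spinor variety is the zero locus of the quadratic map
\[\mu:S\to V,\qquad\mu(M,N)=\bigl(M_1\wedge M_2-N_1\wedge N_2,\ \langle M_k,N_l\rangle\bigr).\]
The vector $\mu(s)$ is isotropic, and $\mu(s)\cdot s=0$ under Clifford multiplication.

By Mukai \cite{M1}, every smooth curve of genus $7$ without a $\mathfrak g^1_4$ is a section of the spinor variety by some $\Lambda\in\Gr(7,S)$. Here $V^\vee$ is the space of quadrics through the curve, and the quadratic form on $V$ is the unique quadratic relation among them. The general point of $\Delta_0$ is also such a section \cite[Section 3]{FV2}.

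Let $\mathcal X$ be the smooth irreducible variety of integral nodal sections $C\subset\PP(\Lambda)$ with $14$ smooth points. Its image in $U$ contains the generic point of every divisor, except for $T$ and the divisors over $\Delta_1,\Delta_2,\Delta_3$. On a secant $L_i\subset\Lambda$, the map $\mu$ is a binary quadratic form times an isotropic vector $\ell_i\ne0$, and $\ell_i\cdot L_i=0$. For each $C$ these vectors span $V$ as the secant varies, since no quadric contains the secant variety.

For planes $L_i\subset\C^7$ and $B_i\subset B$, let $P_+$ and $P_-$ be the determinants of the $28\times28$ matrices
\begin{align*}
\Hom(\C^7,B)&\to\textstyle\bigoplus_i\Hom(L_i,B/B_i),\\
\Hom(\C^7,B^\vee)&\to\textstyle\bigoplus_i\Hom(L_i,B^\vee/B_i^\perp).
\end{align*}
They are $SL_7\times SL(B)$-invariant, and quadratic in the Pl\"ucker vector of each $L_i$ and of each $B_i$. We normalize them so that the improper elements of $O(\bigwedge^2B)=O_6$ interchange them. By the first fundamental theorem for $O_6$, the sum $P_++P_-$ is a multihomogeneous polynomial $\Phi$ in the scalar products of the Pl\"ucker vectors of the $B_i$. Its coefficients are invariants of the $L_i$ of multidegree $(2,\dots,2)$. Substitute the scalar products of the $\ell_i$ and put
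\[f=\frac{\Phi(\langle\ell_i,\ell_j\rangle;L_1,\dots,L_7)}{\det\langle\ell_i,\ell_j\rangle}.\]
This does not depend on the scaling of the $\ell_i$. The next two lemmas together show that the denominator is not identically zero. So $f$ is a rational section of $2\Theta$ on $U$.

\begin{lemma}\label{reg}
On $\mathcal X$, the denominator of $f$ divides the numerator.
\end{lemma}

\begin{proof}
On each $C$, the Gram matrix of $k=2,4,6$ general vectors $\ell_i$ is nondegenerate. To pass from $k-2$ to $k$, project to the orthogonal complement of the first $k-2$ vectors. If the claim failed, the projections would satisfy $\langle w,w'\rangle^2=\langle w,w\rangle\langle w',w'\rangle$ identically. The form would then have rank at most $1$ on their span, which is the whole complement. This is impossible.

It suffices to work in the analytic local ring at a general point of a prime divisor of $\mathcal X$. A prime divisor in a sevenfold product dominates one of the sixfold products. So we may assume that $\ell_1,\dots,\ell_6$ have nondegenerate Gram matrix. We may also assume that $\ell_7$ is not orthogonal to all of them, as this happens only in codimension at least $2$.

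Using $Spin_{10}$, arrange that $\ell_1,\dots,\ell_6$ span $\bigwedge^2B$. Write $\ell_7=\bar\ell_7+e$ with $e\in A\otimes A'$. The denominator is then a unit times $\det e$, and from now on we compute modulo $\det e$. The vectors $\ell_1,\dots,\ell_6,\bar\ell_7$ are isotropic and nowhere zero, so they define planes $B_i$. They have the same scalar products as the $\ell_i$, so the numerator equals $P_++P_-$.

Write the inclusion $\Lambda\subset S$ as $(M,N)$. The equations $\ell_i\cdot L_i=0$ give, up to a nonzero constant,
\[\ell_i\wedge M|_{L_i}=0\quad(i\le6),\qquad\bar\ell_7\wedge M|_{L_7}=eN|_{L_7}.\]
Now $\bar\ell_7\wedge$ embeds $B/B_7$ as a direct summand of $\bigwedge^3B=B^\vee$. Hence the wedge product of the images of $M_1$ and $M_2$ under the first matrix is a multiple of $\det e$, that is, zero. The maps $M_1,M_2$ are linearly independent at the closed point, because the four quadrics $\langle M_k,N_l\rangle$ are. So they are part of a basis of $\Hom(\Lambda,B)$, and $P_+=0$. Exchanging $M$ and $N$ gives $P_-=0$.
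\end{proof}

\begin{lemma}\label{pole}
A general point of $T$ is the limit of an arc from $\mathcal X$ along which the denominator of $f$ tends to $0$ and the numerator has a nonzero limit.
\end{lemma}

\begin{proof}
Let $M:\Lambda\to A\otimes B$ define $X$. A map $\nu\in\Hom(\Lambda,B^\vee)$ defines the section $\langle b,\nu(a\otimes b)\rangle$ of $\OO_X(1,2)$. All sections arise in this way. The kernel has dimension $12$ and consists of the maps $\iota_{M_1}\sigma_1+\iota_{M_2}\sigma_2$ with $\sigma_k\in\bigwedge^2B^\vee$.

Let $N_1,N_2$ represent the pencil defining a general tetragonal curve $C$. Consider the family in $\PP(\Lambda)$ given by
\[M_1\wedge M_2=t\,N_1\wedge N_2,\qquad\langle M_k,N_l\rangle=0 .\]
Near a point where some entry of $M$ is nonzero, the five equations involving that entry imply the others. So for small $t$ this is a smooth family with central fibre $C$, and we extend the marked points over it. For $t\ne0$ the map $(M,\sqrt t\,N)$ makes the fibre a point of $\mathcal X$.

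As $t\to0$, the $\ell_i$ tend to the Pl\"ucker vectors $\bar\ell_i\in\bigwedge^2B$ of the planes $B_i$. So the denominator tends to $0$ and the numerator tends to $P_++P_-$. Here $P_+=0$, since $M_1$ lies in the kernel. We must show $P_-\ne0$.

The ten independent quadrics at $t=0$ map a secant of $C$ to a vector $(\bar\ell,w)\in V$, defined up to scale, and these vectors span $V$. The span of seven general ones meets $A\otimes A'$ in a line $\C w_0$. We claim that $\det w_0\ne0$. Modulo the first five vectors, a general one can be normalized to $(1,u)\in\C\oplus(A\otimes A')$, and then $w_0=u_6-u_7$. The points $u$ affinely span $A\otimes A'$, so their differences cannot all be isotropic for $\det$. This proves the claim.

Now let $\nu\in\Hom(\Lambda,B^\vee)$ satisfy $\nu(L_i)\subset B_i^\perp$ for all $i$. Its section of $\OO_X(1,2)$ vanishes at the $14$ points, so
\[\nu=c_1N_1+c_2N_2+\iota_{M_1}\sigma_1+\iota_{M_2}\sigma_2 .\]
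The two quadrics $\langle M_k,\nu\rangle$ are combinations of our ten, and they contain all $L_i$. Evaluating them on $w_0$ shows that the matrix $w_0$ kills $(c_1,c_2)$, so $c_1=c_2=0$. Then $\sigma_1$ and $\sigma_2$ vanish on all $\bar\ell_i$, which span $\bigwedge^2B$. Hence $\nu=0$ and $P_-\ne0$.
\end{proof}

By Lemma \ref{reg}, $f$ has poles only along $T$ and over $\Delta_1,\Delta_2,\Delta_3$. Let $I$ be a nonzero invariant of the lines of multidegree $(2k,\dots,2k)$, with $k>0$. By \eqref{K7}, both $f^kI^{m-1}$ and $I^m$ define sections of $2kmK$ for large and divisible $m$. So the field of ratios of sections of multiples of $K$ contains $\Bbbk$ and $f^k/I$.

By Lemmas \ref{dom} and \ref{pole}, $f^k/I$ is unbounded along an arc on which the lines converge to a general configuration. It is therefore transcendental over $\Bbbk$. By \eqref{kod} we get $\kappa(\N_{7,7})\ge23$, which completes the proof of Theorem \ref{sharp}.

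\end{document}
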